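\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainth}{Theorem}
\newtheorem*{maincoro}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Degeneration to a H\'enon map]{Continuity and discontinuity of Lyapunov exponents in degenerations to a H\'enon map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(f_t)$ be a holomorphic family of regular polynomial endomorphisms of $\bC^2$ of degree $d\ge2$ tending to a H\'enon map at $t=0$. We study the error term in the asymptotics of the sum of the Lyapunov exponents of $f_t$. Bianchi and Okuyama showed that it extends harmonically across $t=0$ for quadratic pencils in non-exceptional directions. We prove in every degree, exceptional directions included, that it converges to an explicit limit at the optimal rate $|t|^{1/d}$, and that it is harmonic only in the non-exceptional directions. We also determine the limit for all the remaining quadratic pencils. In contrast, in every degree there are algebraic degenerations whose error term tends to $-\infty$, and for $d\ge12$ there are such pencils.
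\end{abstract}

\maketitle

\section{Introduction}

This article describes how the Lyapunov exponents of regular polynomial endomorphisms of $\bC^2$ blow up near a H\'enon map. The leading term of the blow-up in a meromorphic family was found by DeMarco \cite{DeM} on $\bP^1$ and by Favre \cite{Fav} on $\bP^k$. In one variable, the error term is continuous for polynomials, by Favre--Gauthier \cite{FG}, and may be unbounded for rational functions, by DeMarco--Okuyama \cite{DO}. An estimate of it for families over number fields is given in \cite{IJM}. Degenerations to a H\'enon map were first studied by Bianchi--Okuyama \cite{BO}, whose work is our starting point.

Throughout, we fix an integer $d\ge2$, a constant $c\in\bC^*$, and a monic polynomial $p$ of degree $d$, and we consider the H\'enon map
\[
 f_0(z,w)=(w,\,cz+p(w)).
\]
A \emph{degeneration} is a family
\begin{equation}\label{eq:family}
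 f_t=f_0+t\cdot(g_t,h_t),
\end{equation}
where $g_t,h_t\in\bC[z,w]$ have degree $\le d$ and depend holomorphically on $t$ near $0$, such that $f_t$ is \emph{regular} (that is, extends holomorphically to $\bP^2$) for $0<|t|\ll1$. Its \emph{direction} is $(g,h):=(g_0,h_0)$, and it is a \emph{pencil} if $(g_t,h_t)$ does not depend on $t$. We name three coefficients by writing
\[
 g=Gz^d+G_1z^{d-1}w+\cdots,\qquad h=Hz^d+\cdots.
\]
Regularity is automatic if $G\neq0$, and for a pencil it forces $(G,H)\ne(0,0)$. We denote by $\chi_1(f_t)\ge\chi_2(f_t)$ the Lyapunov exponents of the maximal entropy measure of $f_t$, and by $L(f_t)$ their sum.

\subsection{Degeneration of the Lyapunov exponent}
By \cite[Theorem C]{Fav},
\begin{equation}\label{eq:favre}
 L(f_t)=\alpha\log|t|^{-1}+\cE(t),\qquad \cE(t)=o(\log|t|^{-1})\quad\text{as }t\to0,
\end{equation}
where $\alpha\ge0$ is the non-archimedean Lyapunov exponent of the family. The \emph{error term} $\cE$ is a potential of the bifurcation current $dd^cL$, and \cite[Problem 1]{Fav} asks for its regularity at $t=0$.

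Following \cite{BO}, we call a direction with $G\ne0$ \emph{exceptional} if $|H/G|=|c|$, and \emph{non-exceptional} otherwise. The main theorem of \cite{BO} concerns pencils with $d=2$ and $G\neq0$. In the non-exceptional directions, it shows that $\cE$ extends harmonically across $0$ and computes $\cE(0)$. In the exceptional ones, it bounds $\cE$ only from above. Our first result treats all of these directions, in every degree.

\begin{mainth}\label{th:main}
Let $(f_t)$ be a degeneration with $G\neq0$.

$($i$)$ As $t\to0$,
\begin{equation}\label{eq:main}
 L(f_t)=\frac1d\log|t|^{-1}+\log\frac{d^2\max\{|c|,|H/G|\}^{(d-1)/d}}{|G|^{1/d}}+O\bigl(|t|^{1/d}\bigr).
\end{equation}
Thus $\alpha=1/d$ and $\cE$ extends continuously across $0$. For pencils, \eqref{eq:main} is locally uniform in $(g,h)$.

$($ii$)$ The function $\cE$ is harmonic on some punctured neighbourhood of $0$ if and only if the direction is non-exceptional.

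$($iii$)$ If the direction is exceptional and $cG/H$ is not a root of unity, then the remainder in \eqref{eq:main} is not $o(|t|^{1/d})$.
\end{mainth}

The term of order $|t|^{1/d}$ is computed in Proposition \ref{prop:second}. We next turn to directions with $G=0$. Let $\Res f_t$ be the resultant of the degree $d$ parts of the two components of $f_t$.

\begin{mainth}\label{th:G0}
Let $(f_t)$ be a degeneration with $G=0$ and $H\ne0$, and assume that $d=2$ or $G_1\ne0$. Then $\cE$ extends harmonically across $0$, and
\[
 L(f_t)=2\log d+\frac{d-1}{d}\log|tH|-\frac1d\log|\Res f_t|+O(|t|).
\]
\end{mainth}

Hence for $d=2$ the error term is continuous whenever $(G,H)\neq(0,0)$, and in particular for \emph{every} pencil. For quadratic pencils the complete list is
\[
 \bigl(\alpha,\,e^{\cE(0)}\bigr)=
 \begin{cases}
 \bigl(1/2,\ 4\max\{|c|,|H/G|\}^{1/2}|G|^{-1/2}\bigr)&\text{if }G\ne0,\\
 \bigl(1,\ 4|G_1|^{-1}\bigr)&\text{if }G=0,\ G_1\ne0,\\
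 \bigl(3/2,\ 4|G_2|^{-1}|H|^{-1/2}\bigr)&\text{if }G=G_1=0,
 \end{cases}
\]
where $G_2$ is the coefficient of $w^2$ in $g$.

These results and \cite{FG} suggest that $\cE$ might be continuous for every degeneration. This is false for every $f_0$.

\begin{mainth}\label{th:counter}
There is a degeneration $(f_t)$, polynomial in $t$, such that $\cE(t)\to-\infty$ as $t\to0$. If $d\ge12$, there is such a pencil.
\end{mainth}

In our quadratic example the coefficients of $z^2$ in $f_t$ vanish to order exactly two at $t=0$, while $(G,H)\ne(0,0)$ means that one of them vanishes to order one. We do not decide whether $\cE$ is continuous for the pencils with $3\le d\le 11$ and $G=G_1=0$. Homogeneous lifts of the examples in \cite{DO} also have unbounded error terms, but they do not tend to a H\'enon map. We borrow from \cite{DO} the idea of using Baire's theorem to make a critical orbit pass extremely close to a special point.

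\subsection{Accumulation of the bifurcation locus}
The bifurcation locus of a holomorphic family is the support of $dd^cL$, see \cite{BBD}. For a quadratic subfamily, \cite[Theorem 2]{BO} shows that it accumulates to $\{t=0\}$, and that it does so only at exceptional directions. Analogous results for polynomial skew products are due to Astorg--Bianchi \cite{AB}. Theorem \ref{th:main} gives the following more precise picture.

\begin{maincoro}
In the family $f_0+t(g,h)$ parametrized by $(t,g,h)$, a point $(0,g,h)$ with $G\ne0$ lies in the closure of the bifurcation locus if and only if $(g,h)$ is exceptional. If only $H$ varies, then as $t\to0$ the bifurcation measure $dd^c_HL$ tends to $(d-1)/d$ times the uniform probability measure on the circle $|H|=|cG|$.
\end{maincoro}

\subsection{Individual Lyapunov exponents}
The limits below were obtained in \cite[Theorem 3]{BO} for non-exceptional quadratic pencils.

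\begin{mainth}\label{th:individual}
For every degeneration with $G\ne0$,
\[
 \lim_{t\to0}\Bigl(\chi_1(f_t)-\frac1d\log|t|^{-1}\Bigr)=\log\frac{d\max\{|c|,|H/G|\}^{(d-1)/d}}{|G|^{1/d}}
 \quad\text{and}\quad\lim_{t\to0}\chi_2(f_t)=\log d.
\]
\end{mainth}

\subsection{Organization of the article}
The method of \cite{BO} is to estimate the Jacobian on the Julia set, which requires the critical set to stay away from it. We work instead on the critical set, through a formula of Bedford--Jonsson. Section \ref{sec:key} contains the tools for this. Theorem \ref{th:main} and the Corollary are proved in Sections \ref{sec:main} and \ref{sec:bif}. Theorems \ref{th:G0}, \ref{th:counter}, and \ref{th:individual} are proved in Sections \ref{sec:G0}, \ref{sec:counter}, and \ref{sec:individual}, respectively.

\section{Key lemmas}\label{sec:key}

\subsection{Background}
We normalize $dd^c\log|z|=\delta_0$, and refer to \cite{BJ,DS} for the basic facts. Let $f$ be a regular polynomial endomorphism of $\bC^2$ of degree $d$. Its Green function $\cG=\lim d^{-n}\log^+\|f^n\|$ equals $\log^+\|\cdot\|+O(1)$. It is continuous and plurisubharmonic, jointly with any holomorphic parameters. Set $T=dd^c\cG$. The maximal entropy measure is $\mu=T\wedge T$. It satisfies $f^*\mu=d^2\mu$, and $d^{-2n}(f^n)^*\Omega\to\mu$ for every smooth compactly supported probability measure $\Omega$.

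Let $C$ be the divisor $\{\det Df=0\}$ in $\bC^2$ (or its support), let $\sigma=[C]\wedge T$, and let $f_\Pi$ be the rational function induced by $f$ on the line at infinity. By \cite[Theorem 3.2]{BJ},
\begin{equation}\label{eq:BJ}
 L(f)=\log d+L(f_\Pi)+I(f),\qquad I(f):=\int\cG\,d\sigma\ge0.
\end{equation}
For a holomorphic family of endomorphisms of $\bP^2$ over $M$, let $\mathbf T$ and $\mathbf C$ be the Green current and the critical divisor on $M\times\bP^2$, and let $\mathrm{pr}$ be the projection to $M$. By \cite[Section 4]{BB},
\begin{equation}\label{eq:BB}
 dd^cL=\mathrm{pr}_*\bigl(\mathbf T^2\wedge[\mathbf C]\bigr).
\end{equation}

\subsection{Rescaling}
For small $s\in\bC^*$, put
\[
 \eps=s^{d-1},\qquad (Z,W)=(s^dz,\,sw),\qquad \br Z=\max\{1,|Z|\}.
\]
In these coordinates, $f_t$ becomes $F=(A,B/\eps)$, where
\begin{equation}\label{eq:AB}
 A=\eps W+s^dt\,g_t(s^{-d}Z,s^{-1}W),\qquad B=cZ+s^dp(W/s)+s^dt\,h_t(s^{-d}Z,s^{-1}W).
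\end{equation}
In each application, $t$ will be a function of $s$ such that \emph{the coefficients of $A$ and $B$ are holomorphic at $s=0$, where the coefficient of $W^d$ in $B$ equals $1$}. We assume this in the present section.

From now on $\cG,T,\mu,C,\sigma$ refer to $F$. For a point $x=(Z,W)$ we write $x_n=(Z_n,W_n)=F^n(x)$, and similarly in other coordinates. We fix a large constant $R\ge 2$, and then take $s$ small. Estimates are locally uniform in auxiliary parameters unless these are fixed. Set
\[
 V=\{|W|>R\br Z\},\qquad S=\bC^2\setminus\bigcup_{n\ge0}F^{-n}(V).
\]

\begin{lemma}\label{lem:V}
We have $F(V)\subset\{|W|>2R\br Z\}\subset V$, and $\cG=\log|W|+\re\psi$ on $V$ for a holomorphic function $\psi$. The closed set $S$ is totally invariant and contains $\supp T$. Moreover,
\begin{gather}
 B=O(\eps\br Z^d)\quad\text{outside }F^{-1}(V),\label{eq:Bsmall}\\
 \cG=\lim_{n\to\infty} d^{-n}\log\br{Z_n}\le\log\br Z+O(1)\quad\text{on }S.\label{eq:Gupper}
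\end{gather}
\end{lemma}

\begin{proof}
On $V$, every monomial of degree $\le d$ other than $W^d$ has modulus at most $|W|^d/R$. So $|B/W^d-1|\le1/2$ and $A=O(W^d)$ there, which gives the inclusion. We can then take
\[
 \psi=\sum_{n\ge0}d^{-n-1}\bigl(\operatorname{Log}(B/W^d)\circ F^n-\log\eps\bigr).
\]
In particular $\cG$ is pluriharmonic off $S$, jointly with $s$. Outside $V$ we have $\br{Z_1}=O(\br Z^d)$. This gives \eqref{eq:Gupper}, and also \eqref{eq:Bsmall} because $B=\eps W_1$.
\end{proof}

\subsection{The critical measure}
Set $C_n=C\setminus F^{-n}(V)$. These closed sets decrease to $C\cap S$, which contains $\supp\sigma$. An \emph{$n$-piece} is a compact and relatively open subset of $C_n$. For a $d$-th root of unity $\omega$, let $\Delta_\omega$ be the component of $\{X\in\bC:|X^d-1|<1/2\}$ containing $\omega$.

\begin{lemma}\label{lem:piece}
Let $Y$ be an $n$-piece.

$($a$)$ The number of zeros of $W_n$ in $Y$, counted as intersections with the divisor $C$, is $d^n\sigma(Y)$.

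$($b$)$ Let $\rho$ be either the function $Z$ or a constant with $|\rho|\le R/2$. Assume that $|B-W^d+\rho^d|<|\rho|^d/4$ on $F^n(Y)$ and that $|B|<|\rho|^d/4$ on $F^n(Y\cap C_{n+1})$. Then the sets
\[
 \{x\in Y\cap C_{n+1}:(W/\rho)(x_n)\in\Delta_\omega\},\qquad\omega^d=1,
\]
partition $Y\cap C_{n+1}$ into $(n+1)$-pieces, each of mass $\sigma(Y)/d$.
\end{lemma}

\begin{proof}
(a) An irreducible component of $C$ on which $W_n\equiv0$ lies in $C_n$ and is connected and unbounded, so it misses $Y$. Take a test function $\chi$ equal to $1$ near $Y$ and to $0$ near $C_n\setminus Y$. The two numbers to be compared are the integrals of $\chi$ against $[C]\wedge dd^c\log|W_n|$ and $[C]\wedge dd^c(d^n\cG)$. Near $C\cap\supp d\chi$ the two potentials differ by $\re(\psi\circ F^n)$. The $d^c$ of this function is exact, so the integrals agree by Stokes' theorem.

(b) Put $X(x)=(W/\rho)(x_n)$. The hypotheses give $|X^d-1|<1/2$ on $Y\cap C_{n+1}$, so we do get a partition into $(n+1)$-pieces. Since $|X|<2$ implies $x_n\notin V$, the set $Y\cap\{|X|<2\}$ is open in $C$. The function $X$ maps it properly to the disc of radius $2$, with degree $d^n\sigma(Y)$ by (a). By Rouch\'e's theorem on the normalization of $C$, the function $W_{n+1}=B(x_n)/\eps$ has as many zeros in $Y\cap X^{-1}(\Delta_\omega)$ as $X^d-1$, namely $d^n\sigma(Y)$. These zeros lie in $C_{n+1}$, and we apply (a) again.
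\end{proof}

\subsection{The line at infinity}
Near infinity we use $X=W/Z$ and $U=1/Z$, and the polynomials
\[
 \hat A(X,U)=U^dA(1/U,X/U),\qquad \hat B(X,U)=U^dB(1/U,X/U).
\]

\begin{lemma}\label{lem:infinity}
Assume that $\hat B(X,0)=X^d+\kappa+O(\eps)$ coefficientwise, with $\kappa\ne0$. Let $X^{(1)},\dots,X^{(d)}$ be its roots and set $a_j=\hat A(X^{(j)},0)$. Then $L(F_\Pi)$ is harmonic on $0<|s|\ll1$, and
\[
 L(F_\Pi)=\log\frac{d\,|\kappa|^{(d-1)/d}}{|\eps|}-\frac1d\sum_{j=1}^d\log|a_j|+O(\eps).
\]
\end{lemma}

\begin{proof}
The map $F_\Pi(X)=\hat B(X,0)/(\eps\hat A(X,0))$ sends $\{|X|\ge R\}$ into $\{|X|\ge2R\}$. A point of the disc $\{|X|\le R\}$ has exactly one preimage $X$ near each $X^{(j)}$, and this preimage satisfies $X-X^{(j)}=O(\eps\hat A(X,0))$. Hence
\begin{equation}\label{eq:aj}
 \hat A(X,0)=a_j(1+O(\eps)),
\end{equation}
and $|F_\Pi'(X)|=d|\kappa|^{(d-1)/d}|\eps a_j|^{-1}(1+O(\eps))$. So $F_\Pi$ is hyperbolic, which implies the harmonicity. The formula follows because each of the $d$ preimages of the disc has maximal entropy measure $1/d$.
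\end{proof}

\section{Proof of Theorem \ref{th:main}: the asymptotics}\label{sec:main}

Assume that $G\ne0$, and let $G(t)$ be the coefficient of $z^d$ in $g_t$. We define $t$ as a holomorphic function of $s$ by $tG(t)=\eps^d$. Put
\[
 \kappa=H/G,\qquad\gamma=G_1/G,\qquad q(Z)=cZ+\kappa Z^d.
\]
In \eqref{eq:AB}, a monomial $z^iw^j$ of $g_t$ or $h_t$ becomes $s^{d^2-di-j}Z^iW^j/G(t)$. So for some constant $\gamma'$ we have, coefficientwise,
\begin{equation}\label{eq:expansion}
\begin{aligned}
 A&=Z^d+\eps W(1+\gamma Z^{d-1})+O(s^d),\\
 B&=s^dp(W/s)+q(Z)+\gamma'\eps Z^{d-1}W+O(s^d).
\end{aligned}
\end{equation}
The map $\Phi_s=(A,B)$ is thus a holomorphic deformation of the regular map $\Phi_0=(Z^d,W^d+q(Z))$. Its Jacobian is
\[
 J_s=\eps\det DF=d^2(ZW)^{d-1}+O(s).
\]
Outside $V$ we have $Z_1=Z^d+O(\eps\br Z^d)$, hence $\log\br{Z_1}=d\log\br Z+O(\eps)$. It follows that
\begin{equation}\label{eq:Green}
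 \cG=\log\br Z+O(\eps)\quad\text{on }S,\qquad \cG=0\quad\text{on }S\cap\{|Z|\le1/2\},
\end{equation}
the latter set being bounded and forward invariant.

\subsection{Non-exceptional directions}
The next lemma is the counterpart in degree $d$ of \cite[Lemma 2.1]{BO}, which in turn builds on \cite[Lemma 5.2]{Duj}, and of a claim in \cite[Section 3]{BO}. It holds in all directions. Let $m$ be the uniform probability measure on $|Z|=1$.

\begin{lemma}\label{lem:trap}
Fix $\delta\in(0,1/2)$ and let $N=\{|\log|Z||<\delta,\ |W|<R\}$. For small $s$ we have $\supp\mu\subset F^{-1}(N)\Subset N$, and $W^d=-q(Z)+O(s)$ on $F^{-1}(N)$. Moreover, $Z_*\mu\to m$ as $s\to0$.
\end{lemma}

\begin{proof}
If $F(x)\in N$, then $x\notin F^{-1}(V)$, so $x\notin V$ and $x$ lies in a fixed bounded set. Then $Z^d=Z_1+O(\eps)$, and $W^d=-q(Z)+O(s)$ by \eqref{eq:Bsmall}. This gives $F^{-1}(N)\Subset N$. Pulling back a smooth probability measure $\Omega$ supported in $N$ gives the assertion on $\supp\mu$.

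Since $\delta$ is arbitrary, any limit $\nu$ of $Z_*\mu$ lives on the unit circle. The preimages of $(Z,W)$ under $F$ are those of $(Z,\eps W)$ under $\Phi_s$. Hence the identity $F^*\mu=d^2\mu$ becomes in the limit
\[
 \int\varphi\,d\nu=\int \frac1d\sum_{\zeta^d=Z}\varphi(\zeta)\,d\nu(Z)
\]
for all continuous $\varphi$. Iterating this identity gives $\nu=m$.
\end{proof}

Suppose that $|\kappa|\ne|c|$, and choose $\delta$ so that $q$ has no zero in $\{|\log|Z||\le\delta\}$. Then $\log|J_s|$ is uniformly bounded on $F^{-1}(N)$. For $n\ge1$, the functions
\[
 d^{-2n}\int\log|J_s|\,(F^n)^*\Omega=d^{-2n}\int\log\Bigl|\prod_{F^n(x)=y}J_s(x)\Bigr|\,\Omega(y)
\]
are uniformly bounded, and pluriharmonic in $s\neq0$ and the auxiliary parameters. The same therefore holds for their limit $L(f_t)+\log|\eps|$, which consequently extends pluriharmonically across $t=0$. By Lemma \ref{lem:trap} and Jensen's formula, its value there is
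\[
 \int\log\bigl(d^2|q|^{(d-1)/d}\bigr)\,dm=2\log d+\frac{d-1}d\log\max\{|c|,|\kappa|\}.
\]
This proves the ``if'' part of (ii). It also proves (i), with remainder $O(t)$, near every non-exceptional direction, and in particular near those with $H=0$.

\subsection{Directions with $H\ne0$}
Put $\beta=-c/\kappa$ and $\Sigma=\{\zeta\in\bC:\zeta^{d-1}=\beta\}$. The zeros of $q$ are $0$ and the points of $\Sigma$, and all are simple. Lemma \ref{lem:infinity} applies with $a_j=1+O(\eps)$, and gives
\begin{equation}\label{eq:LPi}
 L(F_\Pi)=\log|\eps|^{-1}+\log d+\frac{d-1}d\log|\kappa|+O(\eps).
\end{equation}

By \eqref{eq:Bsmall}, as $s\to0$ the set $C_1$ can accumulate in $\bP^2$ only on the intersection of the projective curves $(ZW)^{d-1}=0$ and $W^d+q(Z)=0$. This intersection consists of $(0,0)$, with multiplicity $d^2-1$, and of the points $(\zeta,0)$, $\zeta\in\Sigma$, each with multiplicity $d-1$. So $C_1$ is the disjoint union of $1$-pieces $Y_0$ and $Y_\zeta$, $\zeta\in\Sigma$, close to these points. By Lemma \ref{lem:piece}(a) and the stability of intersection numbers,
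\begin{equation}\label{eq:masses}
 \sigma(Y_0)=\frac{d^2-1}d,\qquad\sigma(Y_\zeta)=\frac{d-1}d\quad(\zeta\in\Sigma).
\end{equation}

On $Y_\zeta$ we have $0=J_s=dZ^{d-1}\eps\,p'(W/s)+O(\eps)$ by \eqref{eq:expansion}. Thus $W=O(s)$, and then $\eps W_1=B=q(Z)+O(s^d)$. Since $W_1$ is bounded and $q'(\zeta)=-(d-1)c$, we obtain
\begin{equation}\label{eq:position}
 W=O(s)\quad\text{and}\quad Z=\zeta-\frac{\eps W_1}{(d-1)c}+O(s^d)\quad\text{on }Y_\zeta.
\end{equation}
By \eqref{eq:Green}, \eqref{eq:masses}, and \eqref{eq:position},
\begin{equation}\label{eq:I}
 I(F)=\frac{d-1}d\sum_{\zeta\in\Sigma}\log^+|\zeta|+O(\eps)=\frac{d-1}d\log^+\Bigl|\frac c\kappa\Bigr|+O(\eps).
\end{equation}
Inserting \eqref{eq:LPi} and \eqref{eq:I} in \eqref{eq:BJ} completes the proof of (i).

\subsection{The next term}
Assume that the direction is exceptional, that is, $|\beta|=1$. For $\zeta\in\Sigma$, let $\mathsf w_1,\mathsf w_2,\dots$ be independent random variables, with $\mathsf w_n$ uniformly distributed on the $d$-th roots of $-q(\zeta^{d^n})$. Set
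\[
 \Xi_\zeta=-\frac{\mathsf w_1}{(d-1)c\zeta}+\sum_{n\ge1}\frac{1+\gamma\beta^{d^n}}{d^{n+1}\zeta^{d^{n+1}}}\,\mathsf w_n .
\]

\begin{proposition}\label{prop:second}
As $t\to0$, with $\eps^d=tG(t)$,
\[
 \cE(t)=\cE(0)+\frac{d-1}d\sum_{\zeta\in\Sigma}\mathbb E\bigl[\max\{0,\re(\eps\,\Xi_\zeta)\}\bigr]+o(\eps).
\]
\end{proposition}

\begin{proof}
The function $L(F_\Pi)+\log|\eps|$ is bounded and harmonic in $t\ne0$, so it is a constant plus $O(t)$. Hence $\cE(t)-\cE(0)=I(F)+O(t)$.

Fix $k\ge2$. On $Y_\zeta\cap C_n$, for $n\le k$, we have $Z_n=\zeta^{d^n}+O(\eps)$. On $Y_\zeta\cap S$ we also have $W_n^d=-q(\zeta^{d^n})+O(s)$. Apply Lemma \ref{lem:piece}(b), with a constant $\rho$ such that $\rho^d=-q(\zeta^{d^n})$, successively for those $n$ for which $\rho\ne0$. It shows that under the normalized measure $\sigma|_{Y_\zeta}$, the law of $(W_1,\dots,W_k)$ tends to that of $(\mathsf w_1,\dots,\mathsf w_k)$.

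By \eqref{eq:expansion} and \eqref{eq:position}, on $Y_\zeta\cap S$,
\[
 d^{-k}\log|Z_k|=\re\biggl(-\frac{\eps W_1}{(d-1)c\zeta}+\sum_{n=1}^{k-1}\frac{1+\gamma\beta^{d^n}}{d^{n+1}\zeta^{d^{n+1}}}\,\eps W_n\biggr)+o(\eps).
\]
By \eqref{eq:Green}, $\cG=d^{-k}\log^+|Z_k|+O(d^{-k}\eps)$ on $S$, with a constant independent of $k$. Integrate, divide by $|\eps|$, and let first $s\to0$ and then $k\to\infty$.
\end{proof}

If $\beta$ is not a root of unity, then no $\mathsf w_n$ vanishes, and $1+\gamma\beta^{d^n}=0$ for at most one $n$. So $\Xi_\zeta$ has mean zero and positive variance, and the expectation above is a positive multiple of $|\eps|$ along some ray. This proves (iii).

\section{Proof of Theorem \ref{th:main}: bifurcations}\label{sec:bif}

It remains to prove the ``only if'' part of (ii). We keep the notation of Section \ref{sec:main} and assume that $|\beta|=1$. We will see that harmonicity would force $F^2$ to identify many critical points. The following lemma rules this out.

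\begin{lemma}\label{lem:injective}
For small $s\ne0$, all but finitely many $x\in C$ satisfy
\begin{equation}\label{eq:generic}
 F(x)\notin C\quad\text{and}\quad C\cap F^{-2}(F^2(x))=\{x\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta^{d+1}=s$, so that $tG(t)=\theta^{d^3-d}$. Use the coordinates $(\xi,\eta)=(\theta^{d^2}z,\theta^dw)$ in the source and $(a,b)=(\theta^dz_1,\theta^{d^2}w_1)$ in the target. Then $f_t$ reads, coefficientwise,
\[
 (a,b)=(\eta+\xi^d,\ c\xi+\eta^d)+O(\theta).
\]
The critical curve $\Gamma=\{d^2(\xi\eta)^{d-1}=c\}$ of the limit map is a union of $d-1$ disjoint smooth hyperbolas. On each of them $b$ has $d+1$ simple zeros. At such a zero, $\xi=-\eta^d/c$ and $a=(1-d^{-2})\eta$. Hence the $d^2-1$ corresponding values of $a$ are distinct and non-zero. In a fixed neighbourhood of each of these points, $C$ is a smooth disc with coordinate $b$.

Now write $b=\theta^{d^2-1}v$, that is, $v=\theta w_1$. For bounded $(a,v)$,
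\[
 (\theta z_2,\ \theta^dw_2)=(v,\ ca+v^d)+O(\theta),
\]
and this limit map has no critical point. So each of the above discs contains $d$ zeros of $w_2$, at which $\theta z_2$ is close to the $d$ different roots of $v^d=-ca$. We obtain a set $\cP\subset Y_0$ of $d(d^2-1)$ zeros of $W_2$, on which $F^2$ is injective, and with $F(\cP)\cap C=\emptyset$.

By \eqref{eq:masses} and Lemma \ref{lem:piece}(a) applied to $Y_0\cap C_2$, these are all the zeros of $W_2$ in $Y_0$, and they are simple. The other zeros of $W_2$ on $C$ lie in the $Y_\zeta$, $\zeta\in\Sigma$. There $|Z_2|$ is close to $1$, whereas $Z_2$ is close to $0$ on $\cP$. Thus \eqref{eq:generic} holds on $\cP$. As $F^2$ is proper and $W_2$ is a local coordinate on $C$ at these points, it holds on a neighbourhood of $\cP$ in $C$.

The set where \eqref{eq:generic} fails is constructible, so it suffices to check that every irreducible component of $C$ meets $\cP$. Along any sequence $\theta\to0$, a normalized irreducible factor of the Jacobian in $(\xi,\eta)$ subconverges to a factor of $d^2(\xi\eta)^{d-1}-c$. This factor is non-constant, since the degree $2d-2$ does not drop in the limit. So the component approaches one of the hyperbolas of $\Gamma$, and contains one of the discs above.
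\end{proof}

Suppose now, for a contradiction, that $\cE$ is harmonic on $0<|t|\ll1$.

\subsection*{Step 1: $\cG=0$ on $C\cap S$}
By \eqref{eq:BJ} and Lemma \ref{lem:infinity}, the function $I(F)\ge0$ is harmonic on $0<|s|\ll1$. It tends to $0$ at $s=0$ by \eqref{eq:I}, so it vanishes identically by the minimum principle. Hence $\cG$ is harmonic on every component $O$ of $\{\cG>0\}$ in the normalization of $C$. By the maximum principle $O$ is unbounded. Since $C\cap S$ is bounded, $O$ contains points outside $S$.

We now use a standard normality argument, cf.\ \cite{Ued}. On a small disc in $O$, write $\cG=\re\varphi$ with $\varphi$ holomorphic. For large $n$, the maps $e^{-d^n\varphi}F^n$ are bounded and bounded away from $0$ on this disc. So the maps $W_n/Z_n$ into $\bP^1$ are equicontinuous. For large $n$, we have $|W_n/Z_n|\le R$ at a point of $O$ in $S$, and $|W_n/Z_n|\ge2R$ at a point outside $S$. Therefore both kinds of points form open subsets of $O$, and $O$ misses $S$.

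\subsection*{Step 2: a moving point of $S$}
In the coordinates $(X,U)$, an orbit of $F$ is a solution of
\[
 U_{n+1}\hat A(X_n,U_n)=U_n^d,\qquad \hat B(X_n,U_n)=\eps X_{n+1}\hat A(X_n,U_n)\qquad(n\ge0).
\]
View this as an equation for $((X_n)_{n\ge0},(U_n)_{n\ge1})\in\ell^\infty\times\ell^\infty$ with parameters $(s,U_0)$. For $s=U_0=0$ it has the solution $X_n\equiv X_*$, $U_n\equiv0$, where $X_*^d=-\kappa$. The linearization there is triangular with diagonal entries $1$ and $dX_*^{d-1}$, so the implicit function theorem applies. Fixing a small $U_0\ne0$, we get a disc $D=\{|s|<s_0\}$ and a bounded holomorphic map $e=(1/U_0,X_0/U_0):D\to\bC^2$. For $s\ne0$, it satisfies $e(s)\in S$ and $\cG(e(s))>0$.

\subsection*{Step 3: its preimages}
Call a holomorphic map $x:D\to\bC^2$ a \emph{child} of $y:D\to\bC^2$ if
\[
 \Phi_s(x(s))=\bigl(Z(y(s)),\,\eps W(y(s))\bigr)\quad\text{on }D.
\]
For $s\ne0$ this means $F(x(s))=y(s)$. Call $e$ and its descendants \emph{branches}, and set $\zeta(x)=Z(x(0))$. By induction, every branch $y$ satisfies $|\zeta(y)|>1$, and $y(s)\in S\cap\{\cG>0\}$ for $s\ne0$.

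If $y$ is a branch, no solution of the displayed equation is critical for $\Phi_s$. For $s\ne0$ this is Step 1. For $s=0$ it holds because $|Z|>1$ and $W^d=-q(Z)\ne0$. Since $D$ is simply connected, $y$ has $d^2$ children, with disjoint graphs. Each $d$-th root of $\zeta(y)$ equals $\zeta(x)$ for exactly $d$ of them.

By \eqref{eq:Green}, the branches are uniformly bounded. So there is $M$ such that $0<|J_s(x(s))|<M$ on $D$ for every branch $x\ne e$. Harnack's inequality gives
\begin{equation}\label{eq:harnack}
 \log\frac M{|J_s(x(s))|}\ge\frac13\log\frac M{d^2|\zeta(x)|^{d-1}|q(\zeta(x))|^{(d-1)/d}}\qquad(|s|\le s_0/2).
\end{equation}

Fix a small $s\ne0$. Let $\cX$ be the set of all limits of $x(s)$ along sequences of branches with $\operatorname{dist}(\zeta(x),\Sigma)\to0$. It is not empty, because the iterated $d$-th roots of $1/U_0$ accumulate on the whole unit circle. By \eqref{eq:harnack}, $\cX\subset C\cap S$. By Step 1 and \eqref{eq:Green}, all forward images of $\cX$ lie in $S\cap\{1/2\le|Z|\le2\}$. On this set the local degree of $F$ is at most $d$, because that of $\Phi_0$ is at most $d$ on $\{Z\ne0\}$.

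A branch of generation $\ge k$ belongs to a group of $d^k$ branches with the same value of $\zeta$ and the same $k$-th ancestor, and their values at $s$ are distinct. Passing to the limit, we find
\begin{equation}\label{eq:saturated}
 \sum_{a'\in\cX,\ F^k(a')=F^k(a)}\deg_{a'}F^k\ge d^k\qquad(a\in\cX,\ k\ge1).
\end{equation}
If $a\in\cX$ satisfied \eqref{eq:generic}, then for $k=2$ this sum would be at most $d$. By Lemma \ref{lem:injective}, \emph{the set $\cX$ is finite}.

\subsection*{Step 4: the contradiction}
By \eqref{eq:saturated}, some $a\in\cX$ has $\deg_aF^k\ge d^k/\#\cX$ for infinitely many $k$. Since all local degrees along its orbit are at most $d$, we get $F^j(a)\in C$ for all large $j$. By \eqref{eq:position}, the $Z$-coordinates of these points are within $O(\eps)$ of $\Sigma$. As $Z_{j+1}=Z_j^d+O(\eps)$, this gives $\beta^d=\beta+O(\eps)$. Since $s$ can be taken arbitrarily small, $\beta^d=\beta$.

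Thus $\zeta\mapsto\zeta^d$ permutes $\Sigma$. Consequently, every branch with $\zeta(x)$ close to $\Sigma$ has $d$ children for which $\zeta$ is even closer to $\Sigma$, and $F(\cX)=\cX$. Choose $k\ge1$ such that $F^k$ is the identity on $\cX$. Starting from two children of one such branch, we find two different infinite backward orbits of $F^k$ with the same endpoint, both inside an arbitrarily small ball centred at a point $a\in\cX$.

This is impossible near any fixed point. Write $DF^k(a)=P\oplus Q$, with $P$ nilpotent and $Q$ invertible, where either summand may be absent. Choose $\delta\in(0,1/4)$ and norms on the summands such that $\|Qv\|\ge3\delta\|v\|$ and $\|Pu\|\le\delta\|u\|$. Use the maximum norm on the sum, and take the ball so small that $\|DF^k-DF^k(a)\|\le\delta$ on it. Let $(u,v)$ be the difference of the two orbits at some time. The property ``$v\ne0$ and $\|v\|\ge\|u\|$'' persists in forward time, so it never holds, since the orbits merge. Hence $\|v\|\le\|u\|$ at all times, and each forward step multiplies the norm of the difference by at most $2\delta<1/2$. The differences are bounded, so they all vanish. This contradiction completes the proof of Theorem \ref{th:main}. \qed

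\begin{proof}[Proof of the Corollary]
We saw in Section \ref{sec:main} that $L$ is pluriharmonic for $t\neq0$ near $(0,g,h)$ when $(g,h)$ is non-exceptional. By Theorem \ref{th:main}(ii), this fails when $(g,h)$ is exceptional. The last assertion follows by applying $dd^c_H$ to the locally uniform estimate \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{th:G0}}\label{sec:G0}

Here we take $t=\eps^d$. Since $G=0$, we have $A=O(\eps)$ and $B=W^d+cZ+HZ^d+O(s)$ coefficientwise. If $\hat g_t,\hat h_t$ denote the degree $d$ parts of $g_t,h_t$, then
\[
 \hat A(X,0)=\hat g_t(1,\eps X),\qquad \hat B(X,0)=X^d+\hat h_t(1,\eps X).
\]
So Lemma \ref{lem:infinity} applies with $\kappa=H$. The $\eps X^{(j)}$ are the roots of $x^d+t\hat h_t(1,x)$, which is irreducible over $\bC\{t\}$ by Eisenstein's criterion. Hence the $a_j$ are conjugate Puiseux series in $t$, non-zero by regularity. Thus $|a_j|\asymp|\eps|^k$ for a common integer $k\ge1$, and $k=1$ if $G_1\neq0$. Moreover,
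\[
 |\Res f_t|=|t|^d\,|a_1\cdots a_d|\,(1+O(t)).
\]
By \eqref{eq:BJ} and Lemma \ref{lem:infinity}, it suffices to show that $\cG=0$ on $C\cap S$. Indeed, the formula then holds with a remainder which is harmonic and tends to $0$, and so is $O(t)$.

There is $r_0\geq1$ such that, for $|\nu|\le R|\eps|$, the curve $B=\nu A$ consists over $\{|Z|\ge r_0\}$ of $d$ disjoint reduced graphs $X=\phi_j(U)$, with $\phi_j$ holomorphic and bounded on $|U|\le1/r_0$. On such a graph $A=Z^d\varphi_j(U)$, where $\varphi_j(U)=\hat A(\phi_j(U),U)=O(\eps)$. By \eqref{eq:aj}, $|\varphi_j(0)|\asymp|\eps|^k$. Cauchy's estimates give, along the graph and for $|Z|\ge2r_0$,
\begin{equation}\label{eq:graph}
 A=\varphi_j(0)Z^d+O(\eps Z^{d-1}),\qquad \frac{dA}{dZ}=d\,\varphi_j(0)Z^{d-1}+O(\eps Z^{d-2}).
\end{equation}

A point $x\in S$ with $|Z|\ge2r_0$ and $|Z_1|\ge1$ lies on such a graph, with $\nu=\eps W_1/Z_1$. If $x$ is critical, then $dA/dZ=0$ at $x$, because $(A,B-\nu A)$ and $(A,B)$ have the same Jacobian. By \eqref{eq:graph}, this forces $|Z|\le r:=K|\eps|^{1-k}$, for a constant $K\ge2r_0$. Hence every point of $C\cap S$, or its image, lies in the bounded set $S'=S\cap\{|Z|\le r\}$.

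It remains to see that $F(S')\subset S'$. Let $x\in S'$. If $|Z|\le2r_0$, then $Z_1=O(\eps)$. Otherwise either $|Z_1|<1$, or $Z_1=O(\eps r^{d-1})$ by \eqref{eq:graph}. Since $d=2$ or $k=1$, we have $\eps r^{d-2}\to0$. So $|Z_1|\le r$ in all cases. \qed

\medskip
For a quadratic pencil with $G=0$, we have $|a_j|\sim|G_1||tH|^{1/2}$ if $G_1\ne0$, and $|a_j|\sim|G_2tH|$ otherwise. This gives the list in the introduction.

\section{Proof of Theorem \ref{th:counter}}\label{sec:counter}

\subsection{Two families}
Both families depend on a parameter $\lambda$ with $|\lambda|>1$. The first one is defined for all $d\ge2$. With $b=-d\lambda/c$, it is
\begin{equation}
 f_t(z,w)=\bigl(w+b(tz)^{d-1}(w-tz)+t^{3d-3}z^d,\ \ cz+p(w)-p(tz)+p(0)\bigr).\tag{I}
\end{equation}
For the second one, let $d\ge12$ and $\omega_0=e^{2\pi i/d}$. After conjugating by a translation $(z,w)\mapsto(z+a,w+a)$, we may assume that $p(w)=w^d+O(w^{d-2})$. We consider the pencil with $h=-z^d$ and
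\begin{equation}
 g=z^4w^{d-12}\Bigl(z^2(z-w)+(\lambda-d+5)z^2(w^2-z)+\frac{(w^2-z)^3(w^2-\omega_0^2z)}{1-\omega_0^2}\Bigr).\tag{II}
\end{equation}
We use the following notation in the two cases.
\[
\begin{array}{c|c|c|c|c|c}
 & t&\zeta&\xi&e&\text{special }d\text{-th roots of unity}\\ \hline
 \text{(I)}&\eps&\eps^3z&\zeta&d&\omega=1\\
 \text{(II)}&\eps^d&\eps^2z&(\zeta-1)/\eps&3&\omega^2=1
\end{array}
\]
Set also
\[
 P_\lambda(\xi)=\xi^e+\lambda\xi,\qquad X=W/Z=w/(\eps z),\qquad \ell=\log|\eps|^{-1}.
\]
In both cases the standing assumption of Section \ref{sec:key} holds, and the degree $d$ part of $B$ is $W^d-Z^d$. For $\omega^d=1$, the value $\hat A(\omega,0)$ is $b(\omega-1)+\eps^{2d-3}$ in (I) and $(\eps\omega)^{d-4}/(1-\omega_0^2)$ in (II). It is non-zero, so $f_t$ is regular for $0<|t|\ll1$.

Given a constant $K\ge R$, call a point \emph{admissible} if
\[
 |\zeta|\ge1/K,\qquad|W|\le K|Z|,\qquad|W_1|\le K(|Z|+|Z_1|).
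\]
The first condition forces $|Z|\to\infty$ as $s\to0$. Outside $F^{-1}(V)$ it implies the other two.

\begin{lemma}\label{lem:model}
At an admissible point, $X=\omega+O(\eps)$ for a $d$-th root of unity $\omega$, which we call the \emph{label} of the point. In case {\rm(I)},
\[
 \xi_1=\begin{cases}P_\lambda(\xi)+O(\eps\xi^d)&\text{if }\omega=1,\\ b(\omega-1)\eps^{3-2d}\xi^d(1+O(\eps))&\text{otherwise.}\end{cases}
\]
In case {\rm(II)}, we have $|\zeta_1|\asymp|\eps|^{-2}|\zeta|^d$ if $|\zeta|\ge2$, while for bounded $\xi$,
\[
 \begin{cases}
 \xi_1=P_\lambda(\xi)+O(\eps)&\text{if }\omega^2=1,\\
 \zeta_1=k_\omega\xi/\eps+O(1),\text{ with a constant }k_\omega\ne0,&\text{if }\omega^2=\omega_0^2,\\
 |\zeta_1|\asymp|\eps|^{-2}&\text{otherwise.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
(I) Put $y=\eps^dz^{d-1}=\eps^{3-2d}\xi^{d-1}$. The quantities $1/y$, $\xi^{d-1}/y$, and $1/(\eps z)$ are $O(\eps)$. We compute
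\begin{align*}
 z_1/z&=\eps X+by(X-1)+\xi^{d-1},\\
 w_1/z&=c+O(\eps)+y(X-1)\bigl(1+X+\dots+X^{d-1}+O(\eps)\bigr).
\end{align*}
Admissibility gives $w_1/z=O(\eps)(1+|z_1/z|)$. Therefore
\[
 y(X-1)\bigl(1+X+\dots+X^{d-1}+O(\eps)\bigr)=-c+O(\eps\xi^{d-1}).
\]
Dividing by $y$ gives $X^d=1+O(\eps)$. If $\omega=1$, the same identity gives $by(X-1)=\lambda+O(\eps\xi^{d-1})$. Both formulas now follow from the expression for $z_1/z$.

(II) With $u=\eps w=X\zeta$, we have exactly
\begin{equation}\label{eq:II}
 \zeta_1=\eps u+\zeta^4u^{d-12}\Bigl(\zeta^2(\zeta-\eps u)+(\lambda-d+5)\zeta^2(u^2-\zeta)+\frac{(u^2-\zeta)^3(u^2-\omega_0^2\zeta)}{(1-\omega_0^2)\,\eps^2}\Bigr).
\end{equation}
At an admissible point, $\zeta_1=O(\eps^{-2}\zeta^d)$, and so $w_1=O(\eps^{-3}\zeta^d)$. Dividing $w_1=cz+p(w)-(\eps z)^d$ by $(\eps z)^d=(\zeta/\eps)^d$, we get $X=\omega+O(\eps^2)$. If $|\zeta|\ge2$, the last term in \eqref{eq:II} dominates. If $\zeta=1+\eps\xi$ with $\xi$ bounded, then $u^2=\omega^2\zeta(1+\eps\xi)+O(\eps^2)$, which gives the last two formulas. If moreover $\omega^2=1$, then $\omega^{d-12}=1$ and
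\[
 \zeta_1=\zeta^{d-5}+(\lambda-d+5)\eps\xi+\eps\xi^3+O(\eps^2)=1+\eps P_\lambda(\xi)+O(\eps^2).\qedhere
\]
\end{proof}

\subsection{A piece of the critical set}
Let $v_0$ be a critical point of $P_\lambda$, so that $v_0^{e-1}=-\lambda/e$, and put $v_n=P_\lambda^n(v_0)$. Then $v_n^{e-1}$ is a non-zero polynomial in $\lambda$. So the set
\[
 \cM=\{\lambda:|\lambda|>1,\ v_n=0\text{ for some }n\}
\]
is countable. It is not empty, since $v_2=0$ when $(\lambda(1-1/e))^{e-1}=e$. It has no isolated point, by the usual argument. Indeed, at $\lambda_0\in\cM$ the critical orbit lands non-persistently on the repelling fixed point $0$, so $(v_n)$ is not normal at $\lambda_0$. By Montel's theorem, for arbitrarily large $n$ and some $\lambda$ near $\lambda_0$, the point $v_n$ is a non-zero iterated preimage of $0$; then $\lambda\in\cM\setminus\{\lambda_0\}$.

From now on $\lambda$ ranges over a small open disc $\Lambda$ centred at a point of $\cM$, on which $v_0$ is holomorphic. Let $\eta=\zeta W_1/Z$, which is a constant multiple of $W_1$ for each $s$. For small $\delta$ and large $K'$, consider
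\[
 O=\{|\xi-v_0|<\delta,\ |\eta|<K',\ X\in\Delta_1\}.
\]
Its points are admissible for a suitable $K$. Given $(\xi,\eta)$, the equation $B=\eps W_1$ for $X$ reads $X^d-1=o(1)$, so $(\xi,\eta)$ maps $O$ biholomorphically onto a bidisc. In these coordinates, and in affine coordinates in the target, $F$ is $(\xi,\eta)\mapsto(P_\lambda(\xi)+O(\eps),\eta)$. Since $v_0$ is a simple critical point, $C\cap O$ is a reduced graph $\xi=v_0+O(\eps)$ over $|\eta|<K'$.

On $O\setminus F^{-1}(V)$ we have $|\eta|\le R\br{\zeta_1}\le K'/2$, if $K'$ is large. So $Y=C_1\cap O$ is a $1$-piece, and $\sigma(Y)=1/d$ by Lemma \ref{lem:piece}(a). All this holds for $0<|s|<s_0$, with $s_0$ independent of $\lambda\in\Lambda$. Set
\[
 I_Y(s,\lambda)=\int_Y\cG\,d\sigma .
\]

\begin{lemma}\label{lem:sub}
The function $I_Y$ is continuous, and both $I_Y$ and $L-I_Y$ are subharmonic in $s$.
\end{lemma}

\begin{proof}
Locally in the parameters, $I_Y=\int\chi\,\cG\,dd^c\cG\wedge[C]$ for a fixed test function $\chi$ equal to $1$ near $Y$ and to $0$ near $C_1\setminus Y$. This is continuous, because $\cG$ and $[C]$ depend continuously on the parameters. For fixed $\lambda$, the current $\Theta=\chi\,\mathbf T\wedge[\mathbf C]$ is positive and closed, since $\chi$ is locally constant near the support of $\mathbf T\wedge[\mathbf C]$. We have $I_Y=\mathrm{pr}_*(\cG\,\Theta)$, so $dd^cI_Y=\mathrm{pr}_*(\mathbf T\wedge\Theta)$. By \eqref{eq:BB}, this lies between $0$ and $dd^cL$.
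\end{proof}

\begin{lemma}\label{lem:slope}
There is a constant $a$ such that, as $s\to0$, we have $I_Y/\ell\to a$ for every $\lambda\in\Lambda\setminus\cM$, and $\limsup I_Y/\ell<a$ for every $\lambda\in\Lambda\cap\cM$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:piece}(b) with $\rho=Z$. For $s$ small in terms of $K$, it shows that any $n$-piece on which $|\zeta_n|\ge1/K$ splits, according to the label of $x_n$, into $d$ pieces of equal mass. In other words, under the normalized measure $\sigma|_Y$ the labels of $x_1,x_2,\dots$ are independent and uniform as long as the orbit stays in $\{|\zeta|\ge1/K\}$.

Fix $\lambda$ and $k\geq1$. In case (I), assume that $v_1,\dots,v_{k-1}\ne0$. For small $s$, we partition $Y\cap S$ as follows. For $1\le n<k$ and non-special $\omega$, let $Y_{n,\omega}$ be the set where the labels of $x_1,\dots,x_{n-1}$ are special and that of $x_n$ is $\omega$. Let $Y'_k$ be the set where the labels of $x_1,\dots,x_{k-1}$ are all special. By Lemma \ref{lem:model},
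\[
 \xi_n=v_n+O(\eps)\quad\text{on }Y_{n,\omega},\qquad\xi_k=v_k+O(\eps)\quad\text{on }Y_k'.
\]
The mass $m_{n,\omega}>0$ of $Y_{n,\omega}$ is independent of $s$ and $\lambda$. By \eqref{eq:Gupper}, the set $Y'_k$ contributes at most $d^{-k}(3\ell+O(1))$ to $I_Y$.

We claim that, if $v_n\ne0$, the mean of $\cG(x_{n+1})$ over $Y_{n,\omega}$ is $a_\omega\ell+O(1)$, with $a_\omega$ independent of $n$ and $\lambda$.

In case (I), $\log|\xi_{n+1}|=(2d-3)\ell+O(1)$ on $Y_{n,\omega}$. From then on $|\xi_j|$ increases. The difference $\log|\xi_{j+1}|-d\log|\xi_j|$ is $O(1)$ if the label of $x_j$ is $1$, and is $(2d-3)\ell+O(1)$ otherwise, uniformly in $j$. The second alternative has probability $(d-1)/d$. By \eqref{eq:Gupper}, the claim holds with
\[
 a_\omega=(2d-3)(1+1/d).
\]

In case (II), we have $|u|\le R\br\zeta$ on $S$, so $\br{\zeta_1}=O(|\eps|^{-2}\br\zeta^d)$ there by \eqref{eq:II}. Hence
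\begin{equation}\label{eq:GII}
 \cG\le\log\br\zeta+\frac2{d-1}\,\ell+O(1)\quad\text{on }S,
\end{equation}
with equality where $|\zeta|\ge2$, by Lemma \ref{lem:model}. So the claim holds with $a_\omega=1+2/(d-1)$ if $\omega^2=\omega_0^2$, and with $a_\omega=2+2/(d-1)$ for the other non-special $\omega$.

For $\lambda\notin\cM$, letting $s\to0$ and then $k\to\infty$ gives
\[
 I_Y/\ell\to a:=\sum_{n\geq1}\ \sum_{\omega\text{ non-special}}m_{n,\omega}\,d^{-n-1}a_\omega .
\]

Now let $\lambda\in\cM$. In case (II), the partition is available for all $k$. When $v_n=0$, Lemma \ref{lem:model} and \eqref{eq:GII} still bound $\cG(x_{n+1})$ on $Y_{n,\omega}$ by $a_\omega\ell+O(1)$. For $\omega=\omega_0$ they bound it by $(a_\omega-1)\ell+O(1)$. Hence $\limsup I_Y/\ell<a$.

In case (I), let $k$ be the first index with $v_k=0$. The terms with $n\ge k$ in the series defining $a$ add up to
\[
 \sigma(Y'_k)\,d^{-k}\sum_{j\ge0}\frac{d-1}{d^{2j+2}}\,a_\omega=\sigma(Y_k')\,d^{-k}\,\frac{2d-3}d .
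\]
On $Y_k'$, however, $\xi_k=O(\eps)$, that is, $Z_k=O(|\eps|^{-(d-2)/(d-1)})$. By \eqref{eq:Gupper}, $\cG(x_k)\le\frac{d-2}{d-1}\ell+O(1)$ there. We conclude because $\frac{d-2}{d-1}<\frac{2d-3}d$ for all $d\ge2$.
\end{proof}

\subsection{Conclusion}
By continuity of $I_Y$, the set of $\lambda\in\Lambda$ such that
\begin{equation}\label{eq:Gdelta}
 \inf_{0<r<s_0}\ \max_{|s|=r}\,(I_Y-a\ell)=-\infty
\end{equation}
is a $G_\delta$ set. By Lemma \ref{lem:slope} it contains $\cM\cap\Lambda$, which is non-empty and has no isolated point. By Baire's theorem it is uncountable, so it contains some $\lambda\notin\cM$. Fix this $\lambda$.

If a subharmonic function on a punctured disc is $o(\ell)$, then its maximum on $|s|=r$ is convex in $\log r$ and is $o(\log r)$. This maximum is therefore non-decreasing in $r$. By Lemmas \ref{lem:sub} and \ref{lem:slope} and by \eqref{eq:favre}, this applies to both $I_Y-a\ell$ and $\cE-(I_Y-a\ell)$. So as $s\to0$, the first function tends to $-\infty$ by \eqref{eq:Gdelta}, and the second is bounded from above. Thus $\cE\to-\infty$. \qed

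\section{Proof of Theorem \ref{th:individual}}\label{sec:individual}

The invariant cone argument of \cite[Section 5]{BO} is not available in the exceptional directions. We replace it by a general inequality, proved by an integration by parts in the spirit of \cite[Section 3]{BJ}.

\begin{lemma}\label{lem:top}
Every regular polynomial endomorphism $f$ of $\bC^2$ of degree $d$ satisfies $\chi_1(f)\ge L(f_\Pi)$.
\end{lemma}

\begin{proof}
Let $\hat f$ be the degree $d$ part of $f$, and let $\hat\mu$ be its maximal entropy measure, whose support avoids the origin. By Euler's identity, $D\hat f^n$ does not vanish off the origin, and $\log d$ is a Lyapunov exponent of $\hat f$. So \eqref{eq:BJ} gives $\chi_1(\hat f)\ge L(f_\Pi)$.

Let $u=\log\|Df^n\|$, and let $\mu_r=(dd^c\max\{\cG,r\})^2$ for $r>0$. Since $u\le(d^n-1)\log^+\|\cdot\|+O(1)$, the measure $dd^cu\wedge T$ has mass at most $d^n-1$. The Lelong--Jensen formula \cite[Chapter III, \S6]{Dem} gives
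\[
 \int u\,d\mu_r-\int u\,d\mu=\int_0^r\Bigl(\int_{\{\cG<r'\}}dd^cu\wedge T\Bigr)dr'\le(d^n-1)r .
\]
As $r\to\infty$, the function $\max\{\cG(e^rx)-r,0\}$ tends locally uniformly to the Green function of $\hat f$. So the image of $\mu_r$ under $x\mapsto e^{-r}x$ tends to $\hat\mu$, with supports in a fixed compact subset of $\bC^2\setminus\{0\}$. On that set, $u(e^rx)-(d^n-1)r\to\log\|D\hat f^n\|$ uniformly. Hence
\[
 \int u\,d\mu\ge\int\log\|D\hat f^n\|\,d\hat\mu\ge n\chi_1(\hat f).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

We return to the notation of Section \ref{sec:main}, and set $\phi=d|q|^{(d-1)/d}$. By Theorem \ref{th:main}(i), it suffices to show that
\begin{equation}\label{eq:chi}
 \chi_1(F)+\log|\eps|\to\int\log\phi\,dm=\log d+\frac{d-1}d\log\max\{|c|,|\kappa|\}.
\end{equation}
By \eqref{eq:expansion} and Lemma \ref{lem:trap}, uniformly on $\supp\mu$,
\[
 \eps DF=\begin{pmatrix}0&0\\q'(Z)&dW^{d-1}\end{pmatrix}+o(1),\qquad d|W|^{d-1}=\phi(Z)+o(1).
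\]
Fix a small $\delta>0$ and use the norm $\max\{|u|/\delta,|v|\}$ on tangent vectors $(u,v)$. For small $s$ we have $\|\eps DF\|\le\phi(Z)+K\delta$ on $\supp\mu$, with $K$ independent of $\delta$. Since $Z_*\mu\to m$, the upper limit in \eqref{eq:chi} is at most $\int\log(\phi+K\delta)\,dm$. Letting $\delta\to0$ gives the upper bound.

If $|\kappa|\ge|c|$, the lower bound follows from Lemma \ref{lem:top} and \eqref{eq:LPi}. If $|\kappa|<|c|$, then $\phi$ is bounded away from $0$ near the unit circle, and we argue as in \cite{BO}. For small $s$, the cone $\{|u|\le\delta|v|\}$ is invariant over $\supp\mu$, and on it $\eps DF$ multiplies $|v|$ by at least $\phi(Z)-K\delta$. By Birkhoff's ergodic theorem,
\[
 \chi_1(F)+\log|\eps|\ge\int\log(\phi(Z)-K\delta)\,d\mu .
\]
Letting $s\to0$ and then $\delta\to0$ completes the proof. \qed

\end{document}
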